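# Truncation Bounds for Random Measures by Binomial Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Completely random measures (CRMs) and their normalizations are widely used as Bayesian nonparametric priors, and computing with them often requires truncation. Campbell, Huggins, How, and Broderick bounded the resulting total variation error for series and superposition representations, with and without normalization. We give a short, self-contained proof of all four bounds, with the same constants, and of their convergence to zero. The main step is that, in a finite block of a series representation, the number of atoms used by the data is conditionally binomial. The proof needs no differential equation, no marking or mapping theorem for Poisson processes, and no Gumbel-max construction.

## 1. Introduction

Many models explain data through latent traits, such as the topics of a document, whose number should grow with the sample size. *Completely random measures* (CRMs; Kingman, 1967) and *normalized CRMs* (NCRMs) allow this growth by providing infinitely many traits, each with a random weight. To compute with such a prior, one often generates the traits in a sequence and stops after $K$ steps. Choosing $K$ then requires a bound on the error of this *truncation*.

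Early bounds concerned particular priors (Ishwaran and James, 2001; Doshi-Velez et al., 2009; Paisley et al., 2012). The main result of Campbell et al. (2019) is a general bound in four parts, covering series and superposition representations of both CRMs and NCRMs. For series representations, they find the probability that the data use no discarded atom by solving a differential equation and inducting on $K$. For NCRMs, they prove an infinite Gumbel-max lemma and derive the laws of two perturbed maxima.

Later work treats the discarded part of a series as a conditional Poisson process. Lee et al. (2019) obtain its Laplace transform and an error bound for their arrival-time representations, and Li and Campbell (2020) extend the analysis to networks. Zhu et al. (2020, Section 3.2) obtain the probability above from the marking theorem and the Poisson void formula. Their computation, followed by Jensen's inequality, is the shortest earlier route to the series bound that we know. We simplify these arguments in two ways.

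1. **The series bound does not need the exact probability.** We apply Jensen's inequality to a block of $m$ discarded atoms. If $B$ is the expected number of discarded atoms that are used, the block is unused with probability at least $(1-B/m)^m$, which tends to $e^{-B}$. Moreover, $B$ is the tail of a convergent sum, so it vanishes as $K\to\infty$.
2. **The normalized bounds do not need extreme value theory.** Their constants equal the expected fraction of mass discarded. We evaluate this fraction using $1/T=\int_0^\infty e^{-tT}\,dt$ and the lemmas already used for CRMs.

We have not seen the block argument used for this problem, but its ingredients and our other tools are classical. These are the coupling inequality (Lindvall, 1992), the uniform order statistics property (Kingman, 1993), and the passage from order statistics to infinite series (LePage et al., 1981). The integral for $1/T$ is standard for NCRMs (James et al., 2009; Argiento et al., 2016). The reduction to the discarded fraction of mass comes from Ishwaran and James (2001) and Campbell et al. (2019). The unnormalized superposition case was already short, and our computation there is essentially that of Paisley et al. (2012) and Campbell et al. (2019).

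Section 2 sets up the model, and Section 3 describes the two kinds of representation. Sections 4 and 5 state the bounds for CRMs and NCRMs. Appendices A–C contain all proofs.

## 2. Background

Let $\nu$ be a measure on $(0,\infty)$ with infinite total mass and $\int\min(1,\theta)\,\nu(d\theta)<\infty$. We write
$$\Theta=\sum_j\theta_j\delta_{\psi_j}\sim\mathrm{CRM}(\nu)$$
when the positive weights $\theta_j$ form a Poisson process with mean measure $\nu$, and the traits $\psi_j$ are i.i.d. and independent of the weights. The total mass $T:=\sum_j\theta_j$ is almost surely positive and finite.

Fix $N\ge1$. Given the weights and traits, draw independent counts $x_{nj}\sim h(\cdot\mid\theta_j)$ in $\{0,1,2,\dots\}$, and set $X_n:=\sum_jx_{nj}\delta_{\psi_j}$ for $n\le N$. Call atom $j$ *used* if $x_{nj}>0$ for some $n$. With $\pi(\theta):=h(0\mid\theta)$, the atoms are conditionally used independently, with probabilities $1-\pi(\theta_j)^N$.

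As in Campbell et al. (2019), we assume $\int(1-\pi)\,d\nu<\infty$, and terms of weight zero have no effect, that is, $\pi(0)=1$. By the definition of a mean measure, the expected number of used atoms is
$$\mathbb E\sum_j\bigl(1-\pi(\theta_j)^N\bigr)=\int(1-\pi^N)\,d\nu\le N\int(1-\pi)\,d\nu<\infty.\tag{2.1}$$

The observations $Y_n$ are conditionally independent, with densities $f(\cdot\mid X_n)$. A truncation $\Theta_K$ keeps finitely many terms of $\Theta$, and we call the other terms the *tail*. Replacing $\Theta$ by $\Theta_K$ gives variables $Z_n$ and $W_n$ in place of $X_n$ and $Y_n$. The truncation error is
$$\Delta_{N,K}:=\tfrac12\|p_{N,\infty}-p_{N,K}\|_1,$$
where $p_{N,\infty}$ and $p_{N,K}$ are the marginal densities of $Y_{1:N}$ and $W_{1:N}$.

## 3. Sequential representations

We need one elementary fact about each kind of representation. Both are proved in Appendix A.

### 3.1. Series representations

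Let $\Gamma_0:=0$ and $\Gamma_k:=E_1+\dots+E_k$, where the $E_k$ are i.i.d. $\mathrm{Exp}(1)$. Independently, let $V,V_1,V_2,\dots$ be i.i.d. with law $g$. A *series representation* of $\Theta\sim\mathrm{CRM}(\nu)$ and its truncation are
$$\Theta=\sum_{k=1}^\infty\theta_k\delta_{\psi_k},\qquad\Theta_K=\sum_{k=1}^K\theta_k\delta_{\psi_k},\qquad\theta_k=\tau(V_k,\Gamma_k),$$
for a measurable function $\tau\ge0$. The inverse-Lévy, Bondesson, thinning, and rejection representations all have this form.

**Lemma 3.1 (Blocks of a series).** *Let $i\ge0$ and $m\ge1$. Given $\Gamma_i=s$ and $\Gamma_{i+m+1}=s+\ell$, the weights $\theta_{i+1},\dots,\theta_{i+m}$ are distributed, up to their order, as $m$ independent copies of $\tau(V,U)$. Here $U$ is uniform on $(s,s+\ell)$ and independent of $V$.*

### 3.2. Superposition representations

Write $\nu=\sum_{k\ge1}\nu_k$, where $\nu_k$ has finite total mass $\eta_k$. Independently for each $k$, draw $C_k\sim\mathrm{Poiss}(\eta_k)$ and then $C_k$ i.i.d. weights $\theta_{ki}\sim\nu_k/\eta_k$. The resulting *superposition representation*, its truncation, and its tail measure are
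$$\Theta=\sum_{k=1}^\infty\sum_{i=1}^{C_k}\theta_{ki}\delta_{\psi_{ki}},\qquad\Theta_K=\sum_{k=1}^K\sum_{i=1}^{C_k}\theta_{ki}\delta_{\psi_{ki}},\qquad\nu_K^+:=\sum_{k>K}\nu_k.$$
The decoupled Bondesson, size-biased, and power-law representations all have this form.

**Lemma 3.2 (Products over a superposition).** *For $I\subseteq\mathbb N$ and measurable $\phi:(0,\infty)\to[0,1]$,*
$$\mathbb E\prod_{k\in I}\prod_{i=1}^{C_k}\phi(\theta_{ki})=\exp\Bigl(-\sum_{k\in I}\int(1-\phi)\,d\nu_k\Bigr).$$

## 4. Truncation analysis

The two theorems of this section are those of Campbell et al. (2019, Sections 4.1 and 4.2), and they are proved in Appendix B. Both start from the coupling inequality, which holds whatever the laws of the latent variables are.

**Lemma 4.1 (Coupling).** *If $X_{1:N}$ and $Z_{1:N}$ are defined on one probability space and agree on an event $Q$, then $\Delta_{N,K}\le1-\mathbb P(Q)$.*

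We can construct $Z_n$ by deleting the tail terms from $X_n$. Hence
$$\Delta_{N,K}\le1-\mathbb P(\text{no tail atom is used}).\tag{4.1}$$

### 4.1. Series representations

**Theorem 4.2 (Series bound).** *For a series representation and $K\ge0$, let*
$$B_{N,K}:=\int_0^\infty\Bigl(1-\mathbb E\bigl[\pi(\tau(V,u+\Gamma_K))^N\bigr]\Bigr)\,du.$$
*Then $0\le\Delta_{N,K}\le1-e^{-B_{N,K}}\le1$. For each $N$, $B_{N,K}\to0$ as $K\to\infty$.*

The proof shows that $B_{N,K}=\sum_{k>K}\mathbb E[1-\pi(\theta_k)^N]$, the expected number of used tail atoms. This form is also convenient in applications.

**Example (Gamma–Poisson process).** The representation of Bondesson (1982) for $\nu(d\theta)=\gamma\lambda\theta^{-1}e^{-\lambda\theta}d\theta$ has $\theta_k=V_ke^{-\Gamma_k/(\gamma\lambda)}$ with $V_k\sim\mathrm{Exp}(\lambda)$. The Poisson likelihood has $1-\pi(\theta)^N\le N\theta$, so
$$B_{N,K}\le\frac N\lambda\sum_{k>K}\Bigl(\frac{\gamma\lambda}{1+\gamma\lambda}\Bigr)^k=N\gamma\Bigl(\frac{\gamma\lambda}{1+\gamma\lambda}\Bigr)^K.$$
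Campbell et al. (2019) reach the same bound through the exponential integral.

### 4.2. Superposition representations

**Theorem 4.3 (Superposition bound).** *For a superposition representation and $K\ge0$, let*
$$B_{N,K}:=\int\bigl(1-\pi(\theta)^N\bigr)\,\nu_K^+(d\theta).$$
*Then $0\le\Delta_{N,K}\le1-e^{-B_{N,K}}\le1$. For each $N$, $B_{N,K}\to0$ as $K\to\infty$.*

## 5. Normalized truncation analysis

Let $K\ge1$. Write $S$ for the total mass of $\Theta_K$ and $R:=T-S$ for the mass of the tail, and set $\Xi:=\Theta/T$ and $\Xi_K:=\Theta_K/S$. Some truncations have $S=0$ with positive probability. On that event, let $\Xi_K$ be any fixed probability measure.

In this section the $X_n$ are conditionally i.i.d. from $\Xi$, and the $Z_n$ are conditionally i.i.d. from $\Xi_K$. The observations and $\Delta_{N,K}$ are defined from them as before.

**Lemma 5.1 (Discarded fraction of mass).** *For either kind of representation, $\beta_K:=\mathbb E[R/T]$ satisfies*
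$$\Delta_{N,K}\le1-(1-\beta_K)^N,\qquad\lim_{K\to\infty}\beta_K=0,$$
*and*
$$\beta_K=\int_0^\infty\mathbb E\bigl[e^{-tS}\,Re^{-tR}\bigr]\,dt.\tag{5.1}$$

Evaluating (5.1) gives the next two theorems, which are those of Campbell et al. (2019, Sections 5.1 and 5.2). The proofs for this section are in Appendix C.

### 5.1. Series representations

**Theorem 5.2 (Normalized series bound).** *For a series representation, let $J(u,t):=\mathbb E[e^{-t\tau(V,u)}]$ and*
$$B_K:=\mathbb E\left[\int_0^\infty J(\Gamma_K,t)\Bigl(\int_0^1J(\Gamma_Ku,t)\,du\Bigr)^{K-1}\Bigl(-\frac d{dt}e^{\int_0^\infty(J(u+\Gamma_K,t)-1)\,du}\Bigr)\,dt\right].$$
*Then $0\le\Delta_{N,K}\le1-(1-B_K)^N\le1$, and $B_K\to0$ as $K\to\infty$.*

### 5.2. Superposition representations

**Theorem 5.3 (Normalized superposition bound).** *For a superposition representation, let*
$$B_K:=\int_0^\infty\Bigl(\int\theta e^{-t\theta}\,\nu_K^+(d\theta)\Bigr)e^{\int(e^{-t\theta}-1)\,\nu(d\theta)}\,dt.$$
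*Then $0\le\Delta_{N,K}\le1-(1-B_K)^N\le1$, and $B_K\to0$ as $K\to\infty$.*

## 6. Discussion

Each of the four constants is a first moment: the expected number of used tail atoms for a CRM, and the expected fraction of mass in the tail for an NCRM. The series bound and both normalized bounds come from the same inequality, $\mathbb E(1-P)^m\ge(1-\mathbb EP)^m$ for a random probability $P$. In the normalized case, $m$ is the number of observations. In the unnormalized case, it is the length of a block and tends to infinity.

The proofs require no continuity of $\pi$ or $\tau$ and no density for $\nu$ or $g$. They also do not use the condition $\tau(v,u)\to0$ as $u\to\infty$ from the original statements.

The hyperprior bounds of Campbell et al. (2019) follow by averaging. The $L^1$ norm is convex, while $1-e^{-b}$ and $1-(1-b)^N$ are concave in $b$ on the relevant ranges. Each bound therefore holds under a hyperprior when its constant is replaced by its expectation.

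## Appendix A. Proofs of sequential representation results

**Proof of Lemma 3.1.** The vector $(\Gamma_{i+j}-\Gamma_i)_{j=1}^{m+1}$ is independent of $\Gamma_i$ and has density $e^{-x_{m+1}}$ on $\{0<x_1<\dots<x_{m+1}\}$. This density is constant in $x_1,\dots,x_m$. Given $x_{m+1}=\ell$, those coordinates are therefore distributed as the sorted values of $m$ independent uniform variables on $(0,\ell)$. The $V_k$ are i.i.d. and independent of the times, so attaching them before or after sorting gives the same law. ∎

**Proof of Lemma 3.2.** Indices with $\eta_k=0$ contribute a factor of $1$ to both sides. For any other $k$, put $z:=\eta_k^{-1}\int\phi\,d\nu_k$. The $k$th factor has expectation
$$\mathbb Ez^{C_k}=e^{-\eta_k(1-z)}=e^{-\int(1-\phi)\,d\nu_k}.$$
Multiply over $k\in I$, using independence and bounded convergence. ∎

## Appendix B. Proofs of CRM truncation bounds

### B.1. Coupling

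**Proof of Lemma 4.1.** Let $A:=\{p_{N,\infty}>p_{N,K}\}$. Let $F(x_{1:N})\in[0,1]$ be the probability of $A$ under the density $\prod_nf(y_n\mid x_n)$. Then
$$\Delta_{N,K}=\mathbb P(Y_{1:N}\in A)-\mathbb P(W_{1:N}\in A)=\mathbb E[F(X_{1:N})-F(Z_{1:N})].$$
The last difference is zero on $Q$ and at most $1$ elsewhere. ∎

### B.2. Series representation truncation

**Proof of Theorem 4.2.** Let $q(u):=1-\mathbb E[\pi(\tau(V,u))^N]$, so that atom $k$ is used with probability $\mathbb Eq(\Gamma_k)$. The increment $\Gamma_{K+j}-\Gamma_K$ is independent of $\Gamma_K$ and has density $u^{j-1}e^{-u}/(j-1)!$. These densities sum to $1$ over $j\ge1$, so Tonelli's theorem gives
$$\sum_{k>K}\mathbb P(\text{atom }k\text{ is used})=\int_0^\infty\mathbb Eq(u+\Gamma_K)\,du=B_{N,K}.\tag{B.1}$$
By (2.1), the left side is the tail of a convergent series. Thus $B_{N,K}$ is finite and tends to $0$.

Take an integer $m>B_{N,K}$, and let $M_m$ count the used atoms among $K+1,\dots,K+m$. This count does not depend on their order. By Lemma 3.1, given $\Gamma_K$ and $\Gamma_{K+m+1}$, it is $\mathrm{Binomial}(m,P_m)$, where $P_m$ is the average of $q$ between those two times. By (B.1), $m\,\mathbb EP_m=\mathbb EM_m\le B_{N,K}$. Jensen's inequality now gives
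$$\mathbb P(M_m=0)=\mathbb E(1-P_m)^m\ge(1-\mathbb EP_m)^m\ge\Bigl(1-\frac{B_{N,K}}m\Bigr)^m.$$
As $m\to\infty$, the events $\{M_m=0\}$ decrease to the event that no tail atom is used, and the right side tends to $e^{-B_{N,K}}$. Apply (4.1). ∎

### B.3. Superposition representation truncation

**Proof of Theorem 4.3.** By Lemma 3.2 with $\phi=\pi^N$ and $I=\{k:k>K\}$, the probability that no tail atom is used equals $e^{-B_{N,K}}$. Apply (4.1). Finally, $B_{N,K}=\sum_{k>K}\int(1-\pi^N)\,d\nu_k$ is the tail of a convergent series by (2.1). ∎

## Appendix C. Proofs of normalized truncation bounds

**Proof of Lemma 5.1.** Condition on the weights and traits. Independently for each $n$, select term $j$ with probability $\theta_j/T$ and put $X_n:=\psi_j$. If that term is kept by the truncation, put $Z_n:=X_n$. Otherwise, draw $Z_n$ afresh from $\Xi_K$. The $Z_n$ are then independent with law $(S/T)\Xi_K+(R/T)\Xi_K=\Xi_K$, as required.

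The two samples agree if no tail term is selected. This event has unconditional probability
$$\mathbb E(1-R/T)^N\ge(1-\beta_K)^N$$
by Jensen's inequality, and Lemma 4.1 gives the bound. Since $0<T<\infty$, the ratio $R/T\in[0,1]$ tends to $0$ almost surely as $K\to\infty$, so $\beta_K\to0$. Finally, (5.1) follows from $R/T=\int_0^\infty Re^{-t(S+R)}\,dt$ and Tonelli's theorem. ∎

It remains to show that $\beta_K=B_K$ in each case. For $t>0$, the bound $re^{-tr}\le1/t$ permits differentiation under the expectation, so any law of $R$ on $[0,\infty)$ satisfies
$$\mathbb E[Re^{-tR}]=-\frac d{dt}\mathbb E[e^{-tR}].\tag{C.1}$$

### C.1. Normalized series representation truncation

**Proof of Theorem 5.2.** Write $\mathbb E_s$ for expectation given $\Gamma_K=s$. Under this conditioning, $S$ is a function of $(E_k,V_k)_{k\le K}$, while
$$R=\sum_{j\ge1}\tau(V_{K+j},\,s+E_{K+1}+\dots+E_{K+j})$$
is a function of the remaining variables. Hence $S$ and $R$ are conditionally independent. For almost every $s$, both are almost surely finite.

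Apply Lemma 3.1 to the first $K-1$ weights, if there are any. Since $\theta_K=\tau(V_K,s)$ is conditionally independent of them,
$$\mathbb E_s[e^{-tS}]=J(s,t)\Bigl(\int_0^1J(su,t)\,du\Bigr)^{K-1}.\tag{C.2}$$

For the tail, put $L_m:=\Gamma_{K+m+1}-\Gamma_K$ and $\Lambda(\ell):=\int_0^\ell(1-J(s+u,t))\,du$. Lemma 3.1 gives
$$\mathbb E_s\bigl[e^{-t(\theta_{K+1}+\dots+\theta_{K+m})}\bigr]=\mathbb E\Bigl[\Bigl(1-\frac{\Lambda(L_m)}{L_m}\Bigr)^m\Bigr].$$
By the strong law of large numbers, $L_m/m\to1$, so $m\Lambda(L_m)/L_m\to\Lambda(\infty)\in[0,\infty]$ almost surely. Bounded convergence on both sides yields, for every $t>0$,
$$\mathbb E_s[e^{-tR}]=e^{-\Lambda(\infty)}=e^{\int_0^\infty(J(s+u,t)-1)\,du}.\tag{C.3}$$

By conditional independence and (C.1), $\mathbb E_s[e^{-tS}Re^{-tR}]$ equals (C.2) times the negative $t$-derivative of (C.3). Integrating over $t$ and the law of $\Gamma_K$, we obtain $\beta_K=B_K$ from (5.1). Lemma 5.1 completes the proof. ∎

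### C.2. Normalized superposition representation truncation

**Proof of Theorem 5.3.** Lemma 3.2 with $\phi(\theta)=e^{-t\theta}$ gives
$$\mathbb E[e^{-tR}]=e^{\int(e^{-t\theta}-1)\,\nu_K^+(d\theta)},\qquad\mathbb E[e^{-tT}]=e^{\int(e^{-t\theta}-1)\,\nu(d\theta)}.$$
Because $\theta e^{-t\theta}\le\min(\theta,1/t)$, we may differentiate the first exponent under the integral for $t>0$. The masses $S$ and $R$ are independent, so (C.1) gives
$$\mathbb E[e^{-tS}Re^{-tR}]=\mathbb E[e^{-tS}]\,\mathbb E[e^{-tR}]\int\theta e^{-t\theta}\,\nu_K^+(d\theta)=\mathbb E[e^{-tT}]\int\theta e^{-t\theta}\,\nu_K^+(d\theta).$$
Thus $\beta_K=B_K$ by (5.1), and Lemma 5.1 completes the proof. ∎
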